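\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\begin{center}\Large\bf
The STLS equations of the electron gas have a unique\\
solution at every density and temperature
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Singwi--Tosi--Land--Sj\"olander (STLS) equations are a closed
non-linear system for the structure factor and the density response of
the uniform electron gas. We prove that in three dimensions they have
exactly one solution for every value of the coupling and every
temperature $T\geq 0$. The response function is a Stieltjes function of
the squared imaginary frequency. For $T>0$ the solution is analytic in
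the coupling. We also solve the strong-coupling limit in closed form:
the local field correction tends to $1-(1-q^2/q_0^2)_+^{3/2}$ with
$q_0^3=32\pi n$, and the Madelung constant of the theory is
$-\frac{9}{32}\sqrt[3]{24}$.
\end{abstract}

\section{Introduction}

The scheme of Singwi, Tosi, Land and Sj\"olander \cite{STLS} is one of
the standard non-perturbative approximations for the electron liquid
\cite{Ichimaru,GV}. It closes the hierarchy of equations of motion by
weighting the Coulomb force with the pair distribution function. In
units $\hbar=2m=k_B=1$, at density $n$ and temperature $T$, it reads
\begin{align}
S(q)&=\frac1n\int d\tau(\omega)\,\frac{\Pi(q,\omega)}{1+V(q)\Pi(q,\omega)},
\qquad V(q)=\frac{\lambda}{q^2}\big(1-G(q)\big),
\label{FDT}\\
G(q)&=-\frac1n\int\frac{d^3k}{(2\pi)^3}\,
\frac{\mathbf q\cdot\mathbf k}{k^2}\,\big(S(|\mathbf q-\mathbf k|)-1\big).
\label{closure}
\end{align}
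Here $\lambda=4\pi e^2$, and $-\Pi$ is the response of the ideal Fermi
gas at imaginary frequency. The measure $\tau$ is the Matsubara sum
$T\sum_{j\in\mathbb Z}\delta_{2\pi Tj}$ for $T>0$ and $d\omega/2\pi$ for
$T=0$. The unknowns are the structure factor $S$ and the local field
correction $G$; putting $G=0$ in (\ref{FDT}) gives the random phase
approximation. The interaction energy per particle is
\begin{align}
E_{int}=\frac{e^2}{\pi}\int_0^\infty dq\,\big(S(q)-1\big).
\end{align}
Up to scaling the system depends only on $Tn^{-2/3}$ and on
$r_s=e^2r_0/2$, where $r_0=(3/4\pi n)^{1/3}$ is the Wigner--Seitz radius.

These equations have been solved by numerical iteration since 1968. The
finite-temperature version of Tanaka and Ichimaru \cite{TI} is a source
of equations of state for warm dense matter and a common benchmark for
simulations \cite{SD,DGB}. Iteration cannot tell whether there are
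further solutions, or whether the computed branch ends at some $r_s$.
The latter is a real possibility: where $G>1$ the effective interaction
$V$ is attractive, and the denominator in (\ref{FDT}) may vanish. We
know of no earlier proof of existence or uniqueness.

The closest rigorous results concern other self-consistent equations of
many-body theory. Canc\`es, Gontier and Stoltz solved the GW$^0$
equations for molecules at weak coupling \cite{CGS}. Carlen, Jauslin and
Lieb treated Lieb's simple equation for the Bose gas by monotone
iteration \cite{CJL}. Rens obtained existence and uniqueness for the
Eliashberg equations from a hidden convexity \cite{Rens}. The system
(\ref{FDT}), (\ref{closure}) neither preserves order nor has a symmetric
kernel. Our starting point is that, in the right variables, the
\emph{symmetric part} of its kernel is positive definite. This makes it
a monotone Hammerstein equation in the sense of \cite{DM,BB}, but with a
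non-linearity that is infinite beyond a threshold. The main result is:

\begin{thm}\label{thm:main}
Let $n>0$, $\lambda>0$ and $T\geq0$. The equations (\ref{FDT}),
(\ref{closure}) have exactly one solution in the sense of
Definition~\ref{def:sol}. It has the following properties.
\begin{enumerate}\itemsep0pt
\item $G$ is continuous and $1+V(q)\Pi(q,0)\geq0$ for all $q>0$. The set
$K$ where equality holds is compact and of Lebesgue measure zero. It is
empty if $T>0$, and also if $T=0$ and $\lambda$ is small.
\item Outside $K$ the function $S$ is continuous, and there is a
positive measure $\varrho_q$ of total mass $2nq^2$ with
\begin{align}
\frac{\Pi(q,\omega)}{1+V(q)\Pi(q,\omega)}
=\int_0^\infty\frac{d\varrho_q(t)}{\omega^2+t}.
\label{Stieltjes}
\end{align}
\item For $T>0$, both $G(q)$ and $E_{int}$ are real-analytic in
$\lambda\in{]0,\infty[}$.
\end{enumerate}
\end{thm}

The case $T=0$ is the hardest. There the right side of (\ref{FDT})
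diverges only logarithmically at the threshold when $q$ is less than
twice the Fermi momentum. A compactness argument then produces a
structure factor which could contain a singular measure, such as a Bragg
shell. We exclude this in sec.~\ref{sec:singular} by Boole's identity
for the Hilbert transform. We do not decide whether $K$ is empty for all
$\lambda$ at $T=0$.

The same positivity controls the limit $r_s\to\infty$, which turns out
to be exactly solvable.

\begin{thm}\label{thm:strong}
Fix $n>0$ and $T\geq0$. Put $q_0=(32\pi n)^{1/3}$, $y=q/q_0$ and
\begin{align}
G_\infty(q)=1-(1-y^2)_+^{3/2},\qquad
S_\infty(q)=\begin{cases}0&\text{for }y\leq1,\\[1ex]
\dfrac{8y^4-4y^2-1}{8y^3\sqrt{y^2-1}}&\text{for }y>1.\end{cases}
\label{limit}
\end{align}
Let $\phi$ be smooth on $[0,\infty[$ and constant for large $q$. As
$\lambda\to\infty$,
\begin{align}
\int_0^\infty\frac{dq}{q^3}\,|G-G_\infty|^2=\mathcal O(\lambda^{-1/2}),
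\qquad
\int_0^\infty dq\,(S-S_\infty)\,\phi=\mathcal O(\lambda^{-1/4}).
\end{align}
In particular,
\begin{align}
E_{int}=-\frac{9\sqrt[3]{24}}{32}\,\frac{e^2}{r_0}
\big(1+\mathcal O(r_s^{-1/4})\big),\qquad
\frac{9\sqrt[3]{24}}{32}=0.81126\dots
\label{Madelung}
\end{align}
\end{thm}

For comparison, the corresponding constant of the bcc Wigner crystal is
$0.8959\dots$ \cite{GV}.

\section{The setup}

Let $f(k)=(e^{(k^2-\mu)/T}+1)^{-1}$ for $T>0$ and $f=1_{[0,k_F]}$ for
$T=0$, normalised by $\int_0^\infty k^2f(k)\,dk=\pi^2n$. With
$\Delta=|\mathbf p+\mathbf q|^2-p^2$ the ideal response is
\begin{align}
\Pi(q,\omega)=2\int\frac{d^3p}{(2\pi)^3}
\frac{\big(f(p)-f(|\mathbf p+\mathbf q|)\big)\Delta}{\omega^2+\Delta^2}
=\int_{\mathbb R}ds\,\frac{2qs\,D_q(s)}{\omega^2+4q^2s^2},
\label{Pi}
\end{align}
where
\[
D_q(s)=\varphi(s-\tfrac q2)-\varphi(s+\tfrac q2),\qquad
\varphi(s)=\frac1{2\pi^2}\int_{|s|}^\infty kf(k)\,dk.
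\]
The function $\varphi$ is even, Lipschitz, non-increasing in $|s|$ and
has integral $n$. Hence $0\leq D_q(s)/s\leq C$ and
$\int 2qs\,D_q(s)\,ds=2nq^2$. Writing $\Pi_0(q):=\Pi(q,0)$, we get
\begin{align}
0<\Pi(q,\omega)\leq\min\Big(\Pi_0(q),\frac{2nq^2}{\omega^2}\Big),\qquad
\Pi_0(q)-\Pi(q,\omega)\leq C_q|\omega|.
\label{Pibounds}
\end{align}

We need the Lindhard function
\begin{align}
\kappa(t)=\frac12+\frac{1-t^2}{4t}\log\Big|\frac{1+t}{1-t}\Big|
=\begin{cases}1-\sum_{j\geq1}\frac{t^{2j}}{4j^2-1}&\text{for }t\leq1,\\[1ex]
\sum_{j\geq1}\frac{t^{-2j}}{4j^2-1}&\text{for }t\geq1.\end{cases}
\label{kappa}
\end{align}
It is continuous and lies between $\frac13\min(1,t^{-2})$ and
$\min(1,t^{-2})$. At $T=0$ one has
$\Pi_0(q)=\frac{k_F}{2\pi^2}\kappa(\frac{q}{2k_F})$. This is smooth except
at $q=2k_F$, where its derivative is $-\infty$. For $T>0$ the function
$\Pi_0$ is smooth, because $\varphi$ is a Schwartz function. By linearity
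in $f$ we have in both cases
$\Pi_0(q)=\frac1{2\pi^2}\int k\,\kappa(\frac q{2k})\,(-df(k))$, so that
\begin{align}
\frac{C^{-1}}{1+q^2}\leq\Pi_0(q)\leq\frac{C}{1+q^2}.
\label{Pi0}
\end{align}

Define
\begin{align}
\Phi_q(v):=\frac1n\int d\tau(\omega)\,\frac{\Pi(q,\omega)}{1+v\Pi(q,\omega)}
\qquad\text{for }v>-\frac1{\Pi_0(q)},
\end{align}
and $\Phi_q(v):=+\infty$ for all other real $v$. From
$\int\frac{d\tau(\omega)}{\omega^2+\Delta^2}=\frac1{2\Delta}\coth\frac{\Delta}{2T}$
one obtains the ideal structure factor
\[
S_0(q):=\Phi_q(0)=1-\frac2n\int\frac{d^3p}{(2\pi)^3}\,f(p)f(|\mathbf p+\mathbf q|).
\]
Thus $0<S_0\leq1$, and $1-S_0$ decays faster than any power of $q$.

\begin{lem}\label{lem:Phi}
\begin{enumerate}\itemsep0pt
\item[(i)] $\Phi_q:\mathbb R\to{]0,\infty]}$ is continuous and
non-increasing. It is jointly continuous in $(q,v)$ where it is finite.
\item[(ii)] If $|v|\Pi_0(q)\leq\frac12$, then
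$|\Phi_q(v)-S_0(q)|\leq2|v|\Pi_0(q)$. If $\mathrm{Re}\,v\geq0$, then
$|\Phi_q(v)|\leq1$. Here $v$ may be complex.
\item[(iii)] If $v>0$ and $\Omega^2:=2nq^2v$, then
$\Phi_q(v)\leq q^2(\Omega^{-1}+2T\Omega^{-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Above the threshold use (\ref{Pibounds}) and dominated convergence.
As $v\downarrow-1/\Pi_0$ the integrand increases to
$\Pi\Pi_0/(\Pi_0-\Pi)$. For $T>0$ this is infinite at the atom
$\omega=0$. For $T=0$ it is at least $c/|\omega|$ near $0$ by
(\ref{Pibounds}). In both cases $\Phi_q(v)\to\infty$.

(ii) Use $\Phi_q(v)-S_0=-\frac vn\int d\tau\,\frac{\Pi^2}{1+v\Pi}$ and
$S_0\leq1$. For $\mathrm{Re}\,v\geq0$ use $|1+v\Pi|\geq1$.

(iii) By (\ref{Pibounds}) the integrand is at most
$2nq^2/(\omega^2+\Omega^2)$, and $\coth x\leq1+\frac1x$.
\end{proof}

The angular integration in (\ref{closure}) produces the Lindhard
function a second time:
\begin{align}
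G(q)=-\frac1{c_n}\int_0^\infty dk\;k^2\,\kappa\Big(\frac kq\Big)\big(S(k)-1\big),
\qquad c_n:=2\pi^2n.
\label{G}
\end{align}

\begin{defn}\label{def:sol}
A \emph{solution} of the STLS equations is a measurable function $S$ on
$]0,\infty[$ with $\int_0^\infty q\,|S-1|\,dq<\infty$ such that, with $G$
given by (\ref{G}) and $V=\lambda(1-G)/q^2$,
\[
1+V(q)\Pi_0(q)>0\quad\text{and}\quad S(q)=\Phi_q(V(q))
\qquad\text{for almost every }q.
\]
Functions that agree almost everywhere are identified.
\end{defn}

The inequality says that the response has no pole on the imaginary
frequency axis. This is the condition under which (\ref{FDT}) expresses
the fluctuation--dissipation theorem.

\section{Logarithmic variables and uniqueness}

\subsection{Equations}

We put $q=e^x$ and
\begin{align}
a(x):=q^2\big(S(q)-1\big),\qquad b(x):=-c_n\,\frac{G(q)}{q}.
\end{align}
The integrability condition in Definition~\ref{def:sol} becomes
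$a\in L^1(\mathbb R,dx)$, and (\ref{G}) becomes a convolution:
\begin{align}
b=\mathcal Aa,\qquad
(\mathcal Aa)(x):=\int_{\mathbb R}dx'\,j(x'-x)\,a(x'),\qquad
j(x):=e^x\kappa(e^x).
\label{conv}
\end{align}
The kernel $j$ is continuous and $0<j(x)\leq e^{-|x|}$. So $\mathcal A$
maps $L^1$, and also finite measures, into $C_0(\mathbb R)\cap L^2$, with
$\|\mathcal Aa\|_\infty\leq\|a\|_1$. Equation (\ref{FDT}) reads
\begin{align}
a(x)=A(x,b(x)),\qquad
A(x,\beta):=q^2\Big[\Phi_q\Big(\frac{\lambda}{q^2}+\frac{\lambda\beta}{c_nq}\Big)-1\Big].
\label{local}
\end{align}
The function $A$ is non-increasing in $\beta$ and $A\geq-q^2$. It is
finite precisely for
\begin{align}
\beta>\psi(x):=-c_n\Big(\frac1q+\frac{q}{\lambda\Pi_0(q)}\Big).
\end{align}
By (\ref{Pi0}) we have $\psi(x)\to-\infty$ for $|x|\to\infty$, and
\begin{align}
\sup\psi\leq-\frac{2c_n}{\sqrt{\lambda\sup\Pi_0}}<0.
\label{suppsi}
\end{align}

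For bounded $\beta$ the argument of $\Phi_q$ in (\ref{local}) is positive
at small $q$ and $\mathcal O(q^{-1})$ at large $q$.
Lemma~\ref{lem:Phi}(ii) and (\ref{Pi0}) therefore give, for every $B>0$,
constants $X_B,C_B$ with
\begin{align}
|A(x,\beta)|\leq C_B\min(q^2,q^{-1})
\qquad\text{for }|\beta|\leq B,\ |x|\geq X_B.
\label{tails}
\end{align}

\subsection{Positivity of the kernel}

\begin{lem}\label{lem:pos}
The operator $\mathcal A$ is the Fourier multiplier with symbol
\begin{align}
\sigma(\xi)=\frac\pi2\,\frac{\tanh(\pi\xi/2)}{\xi\,(2+\mathrm i\xi)}.
\label{symbol}
\end{align}
It is injective on $L^1$, and every real $a\in L^1$ satisfies
\begin{align}
\int_{\mathbb R}dx\;a\,\mathcal Aa\;\geq\;\frac8{\pi^2}\,\|\mathcal Aa\|_2^2.
\label{coercive}
\end{align}
\end{lem}

\begin{proof}
Termwise integration of (\ref{kappa}) gives, for $0<\mathrm{Re}\,s<2$,
\[
\int_0^\infty dt\;t^{s-1}\kappa(t)
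=\sum_{l\in\mathbb Z}\frac1{(1-4l^2)(s+2l)}
=\frac\pi2\,\frac{\cot(\pi s/2)}{1-s^2}.
\]
The last step is the partial fraction expansion of the right side. With
the convention $\hat a(\xi)=\int e^{-\mathrm i\xi x}a(x)\,dx$, the symbol
is $\int e^{\mathrm i\xi x}j(x)\,dx$. This is the value at
$s=1+\mathrm i\xi$, which is (\ref{symbol}). The symbol is integrable,
has no zero, and
\[
\mathrm{Re}\,\frac1{\sigma(\xi)}=\frac4\pi\,\xi\coth\frac{\pi\xi}2\geq\frac8{\pi^2}.
\]
For $b=\mathcal Aa$, Fourier inversion and Fubini's theorem yield
\[
\int ab\,dx=\frac1{2\pi}\int d\xi\;\mathrm{Re}\,\sigma\,|\hat a|^2
=\frac1{2\pi}\int d\xi\;\mathrm{Re}\Big(\frac1\sigma\Big)|\hat b|^2
\geq\frac8{\pi^2}\|b\|_2^2.\qedhere
\]
\end{proof}

The sign has a simple explanation in position space, which we do not use
below. There the closure is $V'(r)=-e^2g(r)/r^2$, with $g$ the pair
distribution function. For the difference of two such pairs, a formal
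integration by parts gives
$\int\delta V\,\delta g\,d^3r=\frac2{e^2}\int r\,(\delta V)^2\,d^3r$.

\begin{prop}\label{prop:unique}
The STLS equations have at most one solution.
\end{prop}

\begin{proof}
Let $(a_1,b_1)$ and $(a_2,b_2)$ be solutions. Since $A$ is non-increasing
in $\beta$, we have $(a_1-a_2)(b_1-b_2)\leq0$ almost everywhere. Now
(\ref{coercive}) gives $b_1=b_2$, and hence $a_1=a_2$.
\end{proof}

\section{Existence}

\subsection{Truncated equations and their limit}
\label{sec:trunc}

Let $A_N(x,\beta):=1_{[-N,N]}(x)\min(A(x,\beta),N)$. This function is
bounded, and it is continuous and non-increasing in $\beta$. The map
$b\mapsto\mathcal A\big(A_N(\cdot,b(\cdot))\big)$ is continuous on
$C_0(\mathbb R)$, and its range is relatively compact by the
Arzel\`a--Ascoli theorem. Schauder's theorem provides $a_N,b_N$ with
\[
a_N(x)=A_N(x,b_N(x)),\qquad b_N=\mathcal Aa_N.
\]

To bound them we use a standard device for monotone equations
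(cf.\ \cite{BB}). Fix $0<\eta<-\sup\psi$ and put
$M(x):=\max_\pm|A(x,\pm\eta)|$. This function is continuous, and it lies
in $L^1\cap L^2$ by (\ref{tails}). Monotonicity gives
\[
\big(a_N-A_N(x,\mp\eta)\big)(b_N\pm\eta)\leq0.
\]
Taking the upper sign where $a_N\geq0$ and the lower sign elsewhere, we
find
\[
\eta|a_N|+a_Nb_N\leq M\,(|b_N|+\eta).
\]
We integrate and insert (\ref{coercive}):
\[
\eta\|a_N\|_1+\frac8{\pi^2}\|b_N\|_2^2\leq\|M\|_2\|b_N\|_2+\eta\|M\|_1.
\]
Consequently
\begin{align}
\|b_N\|_\infty\leq\|a_N\|_1\leq\|M\|_1+\frac{\pi^2}{32\eta}\|M\|_2^2.
\label{apriori}
\end{align}

By (\ref{tails}) the $a_N$ have uniformly exponential tails. Along a
subsequence, $a_N\,dx$ converges weakly to a finite signed measure
$\alpha$. Since $j$ is uniformly continuous and vanishes at infinity,
$b_N$ converges uniformly to $b:=\mathcal A\alpha$.

The set $K:=\{b\leq\psi\}$ is compact. At every point of $K$ we have
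$a_N\to+\infty$, by Lemma~\ref{lem:Phi}(i). As $a_N\geq-q^2$, Fatou's
lemma and (\ref{apriori}) show that $K$ has measure zero. The open set
$\{b<\psi\}$ is therefore empty, and $K=\{b=\psi\}$. Outside $K$ the
convergence $a_N\to A(\cdot,b)$ is locally uniform. Using
$\alpha+q^2dx\geq0$ we arrive at:

\begin{prop}\label{prop:measure}
There is a finite measure $\alpha$ such that $b=\mathcal A\alpha$
satisfies $b\geq\psi$, the set $K=\{b=\psi\}$ is compact and of measure
zero, and
\[
\alpha=A(x,b(x))\,dx+\alpha_s
\]
with a positive measure $\alpha_s$ supported on $K$.
\end{prop}

We obtain a solution as soon as we know that $\alpha_s=0$.

\subsection{The contact set}

We now regard $\alpha$, $b$ and $K$ as living on the half-line of
$q=e^x$. We define $G$ and $V$ by $b=-c_nG/q$, and $S:=\Phi_q(V)$. Outside
$K$ we then have $d\alpha(k)=k(S(k)-1)\,dk$. The distance to the
threshold is measured by
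\begin{align}
\gamma(q):=q^2(b-\psi)=q^2b+c_n\Big(q+\frac{q^3}{\lambda\Pi_0}\Big)
=\frac{c_nq^3}{\lambda}\Big(V+\frac1{\Pi_0}\Big)\geq0.
\label{gamma}
\end{align}
Put $L(q,k):=\log|\frac{q+k}{q-k}|$. Direct differentiation gives
$\partial_q\big(q\,\kappa(k/q)\big)=qL/(2k)$. Since
$q^2b=\int q\,\kappa(k/q)\,k\,d\alpha(k)$, Fubini's theorem shows that
$q^2b$ is locally absolutely continuous, with
\begin{align}
(q^2b)'=\frac q2\int L(q,k)\,d\alpha(k).
\label{derivative}
\end{align}

Let $J'$ be an open interval with compact closure in $]0,\infty[$, and put
\[
\nu:=\tfrac12(\alpha+k\,dk)\big|_{J'}\geq0,\qquad
U(q):=\int\log\frac1{|q-k|}\,d\nu(k).
\]
Then $\frac12\int L\,d\alpha-U$ is smooth on $J'$. If $\Pi_0$ is smooth on
$J'$, we conclude that
\begin{align}
\gamma'=q\,(U+R)\qquad\text{on }J',\text{ with }R\text{ smooth}.
\label{gammaprime}
\end{align}

\begin{lem}\label{lem:contact}
If $T>0$, then $K$ is empty. If $T=0$, then $2k_F\notin K$, and in
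(\ref{gammaprime}) we have $U+R=0$ at every point of $K\cap J'$.
\end{lem}

\begin{proof}
By scaling there is a constant $C$ such that
\[
\frac1t\int_0^tds\,\log\frac1{|d+s|}\leq\log\frac1{|d|}+C
\qquad\text{for all real }d\text{ and }t\neq0.
\]
Hence, at \emph{every} $q\in J'$, the one-sided averages of $U$ converge
to $U(q)\in{]{-}\infty,\infty]}$. This follows from dominated convergence
if $U(q)<\infty$ and from Fatou's lemma otherwise. So $q^2b$ has
everywhere a two-sided derivative in ${]{-}\infty,\infty]}$, given by
(\ref{derivative}).

For $T=0$ the remaining term of (\ref{gamma}) has derivative $+\infty$ at
$2k_F$. Thus $\gamma'(2k_F)=+\infty$, and $\gamma$ has no minimum there.
Every point $q_*\in K$ is a minimum of $\gamma$, so $\gamma'(q_*)=0$.
This proves the statements for $T=0$.

For $T>0$ the term $\omega=0$ alone gives $S\geq c/\gamma$ near $q_*$.
As $\gamma(q)=o(|q-q_*|)$, the function $S$ would not be locally
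integrable. This contradicts Proposition~\ref{prop:measure}.
\end{proof}

\subsection{Absence of a singular part for $T=0$}
\label{sec:singular}

For a finite measure $\rho$ let
$H\rho(q):=\mathrm{p.v.}\int\frac{d\rho(k)}{k-q}$. We use two classical
facts, in which $|\cdot|$ applied to a set denotes Lebesgue measure.
\begin{itemize}\itemsep0pt
\item[(H1)] If $\rho$ is absolutely continuous, then
$t\,|\{|H\rho|>t\}|\leq C\|\rho\|$, and the left side tends to $0$ for
$t\to\infty$. This is Kolmogorov's weak type inequality \cite{Stein}
combined with the density of $L^1\cap L^2$ in $L^1$.
\item[(H2)] If $\rho$ is positive and singular, then
$t\,|\{H\rho>t\}|=\rho(\mathbb R)$ for all $t>0$. This is Boole's identity
in its extension to singular measures \cite{Loomis,HV,PSZ}.
\end{itemize}

\begin{prop}\label{prop:nosing}
The measure $\alpha_s$ vanishes.
\end{prop}

\begin{proof}
Only $T=0$ remains. We treat the parts of $K$ in $]0,2k_F[$ and in
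$]2k_F,\infty[$ separately; both are compact by Lemma~\ref{lem:contact}.
Let $J=[q_-,q_+]$ be the convex hull of one of them. Choose an open
interval $J'\supset J$ whose closure avoids $0$ and $2k_F$. The singular
part of $\nu$ is then $\nu_s=\frac12\alpha_s|_J$. It has no atoms,
because $U$ is finite on $K$.

\emph{Step 1: one gap.} Let $I={]q_1,q_2[}$ be a component of
$J\setminus K$, of length $\ell_I$ and mass $m_I=\nu(I)$. On $\bar I$ put
\[
W(q):=\int_I\log\frac{\ell_I}{|q-k|}\,d\nu(k).
\]
Then $W\geq0$ and $\int_IW\,dq\leq2\ell_Im_I$. With $C_0:=\sup_J|R''|$ we
define
\begin{align*}
P(q)&:=U(q)+R(q)-W(q)+C_0(q-q_1)(q-q_2)\\
&\phantom{:}=\int_{J'\setminus I}\log\frac1{|q-k|}\,d\nu(k)
-m_I\log\ell_I+R(q)+C_0(q-q_1)(q-q_2).
\end{align*}
The second line shows that $P$ is convex on $I$. It is finite at the end
points, and continuous there by monotone convergence.
Lemma~\ref{lem:contact} gives $P(q_i)=-W(q_i)\leq0$, so that $P\leq0$ on
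$\bar I$.

Since $\gamma(q_1)=\gamma(q_2)=0$, we have $\int_Iq\,(U+R)\,dq=0$.
Therefore
\[
q_-\int_I|P|\,dq\leq-\int_IqP\,dq
\leq q_+\big(2\ell_Im_I+C_0\ell_I^3\big).
\]
The function $|P|$ is concave. Its maximum is thus at most twice its
mean, and its total variation is at most twice its maximum. This gives
$\int_I|P'|\,dq\leq C(m_I+\ell_I^2)$. Differentiating the second
expression for $P$, we obtain
\begin{align}
\int_I\big|H(\nu|_{J'\setminus I})\big|\,dq\leq C\,(m_I+\ell_I),
\label{gap}
\end{align}
with $C$ independent of $I$.

\emph{Step 2: all gaps.} The gaps cover $J$ up to a null set. Summing
(\ref{gap}) we find that, almost everywhere on $J$,
\[
H\nu=h+\sum_I1_I\,H(\nu|_I)\qquad\text{with }h\in L^1(J).
\]
Each $\nu|_I$ is absolutely continuous. By (H1) the quantity
$t\,|\{|H(\nu|_I)|>t\}|$ tends to $0$, and it is bounded by the summable
sequence $Cm_I$. Dominated convergence gives
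$t\,|\{q\in J:|H\nu|>t\}|\to0$. Applying (H1) also to $\nu-\nu_s$, we get
\begin{align}
\lim_{t\to\infty}t\,\big|\{q\in J:H\nu_s(q)>t\}\big|=0.
\label{inside}
\end{align}

\emph{Step 3: outside $J$.} To the right of $J$ we have $H\nu_s\leq0$. To
the left of $J$ the function $H\nu_s$ is non-decreasing. There the set
$\{H\nu_s>t\}$ is empty or an interval $]q_--\delta,q_-[$ with
$H\nu_s(q_--\delta)=t$. In the second case $\delta\leq\nu_s(J)/t$, and
\[
t\delta=\int\frac{\delta\;d\nu_s(k)}{k-q_-+\delta}
\;\longrightarrow\;\nu_s(\{q_-\})=0\qquad\text{for }t\to\infty.
\]
Together with (\ref{inside}) and (H2) this shows $\nu_s=0$.
\end{proof}

Propositions~\ref{prop:unique}, \ref{prop:measure} and \ref{prop:nosing}
prove existence and uniqueness.

For part 1 of Theorem~\ref{thm:main} it remains to treat $T=0$ and small
$\lambda$. For $\lambda\leq1$ we may use the value of $\eta$ chosen for
$\lambda=1$. At fixed $(x,\beta)$ the value of $A$ then lies between its
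value for $\lambda=1$ and $q^2(S_0-1)$. So (\ref{apriori}) is uniform in
$\lambda\leq1$. On the other hand, $\sup\psi\to-\infty$ for $\lambda\to0$
by (\ref{suppsi}). Hence $K$ is empty for small $\lambda$.

\section{Stieltjes property and analyticity}

\subsection{Spectral representation of the response}

Let $q\notin K$. Continuity of $S$ at $q$ follows from
Lemma~\ref{lem:Phi}(i). By (\ref{Pi}), $\Pi$ is a Stieltjes function of
$z=\omega^2$, and $z\Pi\to2nq^2$ for $z\to\infty$.

We use the following characterisation \cite[Thms.\ 6.2 and 7.3]{SSV}. A
positive function on $]0,\infty[$ is a Stieltjes function if and only if
its reciprocal extends holomorphically to
$\mathbb C\setminus{]{-}\infty,0]}$ with non-negative imaginary part on
the upper half-plane.

Adding the real number $V(q)$ to $1/\Pi$ preserves the last property.
Moreover, $1/\Pi+V\geq1/\Pi_0+V>0$ for $z>0$. Hence $(1/\Pi+V)^{-1}$ is a
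Stieltjes function. It behaves like $2nq^2/z$ for $z\to\infty$, which
excludes a constant term and fixes the total mass. This proves
(\ref{Stieltjes}).

In physical terms, the dynamic structure factor is non-negative and obeys
the $f$-sum rule. Inserting (\ref{Stieltjes}) into (\ref{FDT}) gives the
real-frequency form of the equations,
\[
S(q)=\frac1n\int_0^\infty\frac{d\varrho_q(t)}{2\sqrt t}\,\coth\frac{\sqrt t}{2T},
\]
where $\coth$ is replaced by $1$ for $T=0$.

\subsection{Dependence on the coupling constant}

Part 3 of Theorem~\ref{thm:main} is contained in the next statement.

\begin{prop}
Fix $n$ and $T\geq0$. The set of $\lambda$ for which $K$ is empty is open.
On this set $b\in C_0(\mathbb R)$ and $E_{int}$ are real-analytic functions
of $\lambda$.
\end{prop}

\begin{proof}
Let $\lambda_*$ be in the set, with solution $b_*$. We claim that
\begin{align}
|A(x,\beta;\lambda)|\leq C\min(q^2,q^{-1})\qquad\text{for all }x
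\label{complex}
\end{align}
and all complex $(\beta,\lambda)$ within a fixed distance of
$(b_*(x),\lambda_*)$, with $A$ holomorphic there. For large $|x|$ this
follows from Lemma~\ref{lem:Phi}(ii), as in (\ref{tails}). For bounded
$x$ it holds because $1+V\Pi\geq\min(1,1+V\Pi_0)$ is bounded away from
zero.

Thus $(b,\lambda)\mapsto b-\mathcal A\big(A(\cdot,b;\lambda)\big)$ is
analytic near $(b_*,\lambda_*)$, with values in $C_0(\mathbb R)$. Its
derivative in $b$ is $h\mapsto h-\mathcal A(ph)$, where
$p=\partial_\beta A\leq0$. Cauchy's estimate gives $|p|\leq Ce^{-|x|}$, so
$h\mapsto\mathcal A(ph)$ is compact. If a real $h$ satisfies
$h=\mathcal A(ph)$, then (\ref{coercive}) gives
\[
0\geq\int ph^2\,dx\geq\frac8{\pi^2}\|h\|_2^2,
\]
hence $h=0$. The derivative is therefore invertible.

The analytic implicit function theorem yields solutions with $b>\psi$ for
all $\lambda$ near $\lambda_*$. By Proposition~\ref{prop:unique} they are
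the only ones. Finally, $E_{int}=\frac{\lambda}{4\pi^2}\int a\,e^{-x}dx$
is analytic by (\ref{complex}).
\end{proof}

\section{Exact solution at strong coupling}

Put $u:=1-G$, so that $V=\lambda u/q^2$. For $\lambda\to\infty$ equation
(\ref{FDT}) degenerates formally to the conditions
\[
S\geq0,\qquad u\geq0,\qquad Su=0.
\]
By (\ref{derivative}), the ansatz that $u$ is supported on one interval
$[0,q_0]$ leads to a finite Hilbert transform. It can be inverted by a
square root, as in the one-cut solution of matrix models \cite{BIPZ}.
This is how (\ref{limit}) was found. We first verify the result and then
prove convergence.

\subsection{The limiting solution}

Squaring (\ref{limit}) gives, for $y>1$,
\begin{align}
S_\infty^2=1+\frac{8y^2+1}{64y^6(y^2-1)}.
\label{square}
\end{align}
Hence $S_\infty>1$ for $q>q_0$, and $S_\infty-1=\mathcal O(q^{-6})$. In
particular $a_\infty:=q^2(S_\infty-1)$ belongs to $L^1(dx)$.

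\begin{prop}\label{prop:limit}
The functions $S_\infty$ and $G_\infty$ satisfy (\ref{G}), and
\begin{align}
\int_0^\infty dq\,(S_\infty-1)=-\frac{9\pi}{32}\,q_0.
\label{integral}
\end{align}
\end{prop}

\begin{proof}
We write all functions in the variable $y$. Let $1-u$ be the right side
of (\ref{G}) for $S=S_\infty$. Since $q_0^3/(2c_n)=8/\pi$, formula
(\ref{derivative}) reads
\[
(yu)'=1+\frac{8y}\pi\int_0^\infty dt\;L(y,t)\,t\,\big(S_\infty(t)-1\big).
\]
Let $F(t):=\int_t^\infty s\,(S_\infty(s)-1)\,ds$. Differentiation and the
behaviour at infinity confirm that
\[
2F(t)=t^2-\frac34-1_{[1,\infty[}(t)\,\sqrt{t^2-1}\,\Big(t-\frac1{4t}\Big).
\]
Integration by parts, with $\partial_tL=\frac1{y+t}+\frac1{y-t}$ and
$L(y,0)=0$, gives
\[
(yu)'=1+\frac{8y}{\pi}\;\mathrm{p.v.}\!\int_{\mathbb R}dt\,\frac{F(|t|)}{y-t}.
\]

On the upper half-plane consider
\[
\Psi(z):=\frac12\Big[z^2-\frac34-\sqrt{z^2-1}\,\Big(z-\frac1{4z}\Big)\Big]
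-\frac{\mathrm i}{8z},
\]
with the branch $\sqrt{z^2-1}\sim z$ at infinity. This branch tends to
$\mathrm i$ for $z\to0$, so the two poles at $0$ cancel. Thus $\Psi$ is
holomorphic, H\"older continuous up to the real axis, and
$\mathcal O(z^{-1})$ at infinity. On the real axis
$\mathrm{Re}\,\Psi(t)=F(|t|)$. The principal value therefore equals
$\pi\,\mathrm{Im}\,\Psi(y)$, and
\[
(yu)'=1+8y\,\mathrm{Im}\,\Psi(y)
=\begin{cases}(1-4y^2)\sqrt{1-y^2}&\text{for }y<1,\\0&\text{for }y>1.\end{cases}
\]
Since $yu\to0$ for $y\to0$, we get $u=(1-y^2)_+^{3/2}$.

For (\ref{integral}) we split
$S_\infty=(y-\frac1{2y}-\frac1{8y^3})/\sqrt{y^2-1}$. The three terms
contribute $Y+o(1)$, $-\frac\pi4$ and $-\frac\pi{32}$ to the integral over
$1<y<Y$. Subtracting $\int_0^Ydy$ gives the claim.
\end{proof}

\subsection{Convergence}

Let $\lambda\geq1$; from now on constants do not depend on $\lambda$. We
write $u_\infty=1-G_\infty$ and $b_\infty=\mathcal Aa_\infty$, and
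$\delta S=S-S_\infty$ etc. By Proposition~\ref{prop:limit} we have
$\delta b=c_n\,\delta u/q$. So (\ref{coercive}) becomes
\begin{align}
\frac8{\pi^2}\|\delta b\|_2^2\leq c_n\int_0^\infty dq\;\delta S\,\delta u.
\label{energy}
\end{align}
We estimate the integrand in two regions.

\begin{enumerate}
\item{} [$q>q_0$]: Here $u_\infty=0$. If $u\geq0$, then
$S\leq1<S_\infty$, and $\delta S\,\delta u\leq0$. If $u<0$, then
$S\geq S_0$, and $1+V\Pi_0\geq0$ gives $|u|\leq q^2/(\lambda\Pi_0)$. In
both cases
\[
\delta S\,\delta u\leq\frac{q^2(S_\infty-S_0)}{\lambda\,\Pi_0}.
\]
By (\ref{Pi0}) and (\ref{square}) the integral of the right side over
$q>q_0$ is $\mathcal O(\lambda^{-1})$.

\item{} [$q<q_0$]: Here $\delta S\,\delta u=Su-Su_\infty$. If $u\leq0$,
then $Su\leq0$. If $u>0$, then Lemma~\ref{lem:Phi}(iii) with
$\Omega^2=2n\lambda u$ gives
\[
Su\leq C\lambda^{-1/2}(1+\sqrt u)\leq C\lambda^{-1/2}(2+|\delta u|).
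\]
Moreover, $\int_0^{q_0}|\delta u|\,dq\leq C\|\delta b\|_2$ by the
Cauchy--Schwarz inequality.
\end{enumerate}

Inserting both bounds into (\ref{energy}), we get
\[
\frac8{\pi^2}\|\delta b\|_2^2+c_n\int_0^{q_0}dq\;Su_\infty
\leq C\lambda^{-1/2}\big(1+\|\delta b\|_2\big).
\]
Consequently
\begin{align}
\|\delta b\|_2^2=\mathcal O(\lambda^{-1/2}),\qquad
\int_0^{q_0/2}dq\;S=\mathcal O(\lambda^{-1/2}).
\label{rates}
\end{align}
The first estimate is the assertion of Theorem~\ref{thm:strong} about $G$.

For the assertion about $S$, split $\phi=\phi_1+\phi_2$ smoothly, with
$\phi_1$ supported in $[0,q_0/2]$ and $\phi_2$ vanishing near $0$. The
contribution of $\phi_1$ is $\mathcal O(\lambda^{-1/2})$ by (\ref{rates}).
The function $\zeta(x):=e^{-x}\phi_2(e^x)$ is a Schwartz function, and
$|1/\sigma(\xi)|\leq C(1+\xi^2)$. Hence
\[
\Big|\int dq\;\delta S\,\phi_2\Big|
=\Big|\int dx\;\delta a\,\zeta\Big|
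=\frac1{2\pi}\Big|\int d\xi\;\frac{\widehat{\delta b}\;\overline{\hat\zeta}}{\sigma}\Big|
\leq C\|\delta b\|_2=\mathcal O(\lambda^{-1/4}).
\]
Taking $\phi=1$ and using (\ref{integral}) gives
$E_{int}=-\frac9{32}e^2q_0\,(1+\mathcal O(\lambda^{-1/4}))$. Since
$(q_0r_0)^3=24$, this is (\ref{Madelung}). The proof of
Theorem~\ref{thm:strong} is complete.

\section{Summary and outlook}

The STLS equations of the three-dimensional electron gas define one
structure factor for every $r_s$ and every temperature. The reason is
that the Mellin transform of the Lindhard function has positive real part
on the line $\mathrm{Re}\,s=1$. This one fact gave uniqueness, the a
priori bound, analyticity and the rate of convergence at strong coupling.
For $T>0$ the scheme has no charge-density-wave instability and no
singularity in the coupling. At $T=0$ the structure factor has no
singular component.

One question about $T=0$ remains open. Our proof allows the static
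response to diverge on a null set $K$ of wave numbers. Near such points
$S$ would be unbounded but integrable. We do not know whether this
happens for some $r_s$. The theorems also concern only the STLS equations
themselves, and say nothing about how well they approximate the electron
gas. It would be interesting to know whether a similar positivity holds
for refinements with a frequency-dependent local field correction.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{STLS} K.~S.~Singwi, M.~P.~Tosi, R.~H.~Land and A.~Sj\"olander,
``Electron correlations at metallic densities,''
Phys.\ Rev.\ {\bf 176} (1968) 589.

\bibitem{Ichimaru} S.~Ichimaru, ``Strongly coupled plasmas: high-density
classical plasmas and degenerate electron liquids,''
Rev.\ Mod.\ Phys.\ {\bf 54} (1982) 1017.

\bibitem{GV} G.~F.~Giuliani and G.~Vignale,
\emph{Quantum Theory of the Electron Liquid},
Cambridge University Press (2005).

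\bibitem{TI} S.~Tanaka and S.~Ichimaru, ``Thermodynamics and
correlational properties of finite-temperature electron liquids in the
Singwi--Tosi--Land--Sj\"olander approximation,''
J.\ Phys.\ Soc.\ Jpn.\ {\bf 55} (1986) 2278.

\bibitem{SD} T.~Sjostrom and J.~Dufty, ``Uniform electron gas at finite
temperatures,'' Phys.\ Rev.\ B {\bf 88} (2013) 115123.

\bibitem{DGB} T.~Dornheim, S.~Groth and M.~Bonitz, ``The uniform electron
gas at warm dense matter conditions,'' Phys.\ Rep.\ {\bf 744} (2018) 1.

\bibitem{CGS} E.~Canc\`es, D.~Gontier and G.~Stoltz, ``A mathematical
analysis of the GW$^0$ method for computing electronic excited energies
of molecules,'' Rev.\ Math.\ Phys.\ {\bf 28} (2016) 1650008.

\bibitem{CJL} E.~A.~Carlen, I.~Jauslin and E.~H.~Lieb, ``Analysis of a
simple equation for the ground state energy of the Bose gas,''
Pure Appl.\ Anal.\ {\bf 2} (2020) 659.

\bibitem{Rens} D.~Rens, ``Hidden convexity of the Eliashberg condensation
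energy: existence, uniqueness and continuity of the superconducting
state,'' arXiv:2611.21773.

\bibitem{DM} C.~L.~Dolph and G.~J.~Minty, ``On nonlinear integral
equations of the Hammerstein type,'' in \emph{Nonlinear Integral
Equations}, University of Wisconsin Press (1964) 99.

\bibitem{BB} H.~Brezis and F.~E.~Browder, ``Nonlinear integral equations
and systems of Hammerstein type,'' Adv.\ Math.\ {\bf 18} (1975) 115.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and
Differentiability Properties of Functions},
Princeton University Press (1970).

\bibitem{Loomis} L.~H.~Loomis, ``A note on the Hilbert transform,''
Bull.\ Amer.\ Math.\ Soc.\ {\bf 52} (1946) 1082.

\bibitem{HV} S.~V.~Hru\v s\v c\"ev and S.~A.~Vinogradov, ``Free
interpolation in the space of uniformly convergent Taylor series,'' in
\emph{Complex Analysis and Spectral Theory},
Lecture Notes in Math.\ {\bf 864}, Springer (1981) 171.

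\bibitem{PSZ} A.~Poltoratski, B.~Simon and M.~Zinchenko, ``The Hilbert
transform of a measure,'' J.\ Anal.\ Math.\ {\bf 111} (2010) 247.

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v cek,
\emph{Bernstein Functions: Theory and Applications}, 2nd ed.,
De Gruyter (2012).

\bibitem{BIPZ} E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.~B.~Zuber,
``Planar diagrams,'' Commun.\ Math.\ Phys.\ {\bf 59} (1978) 35.

\end{thebibliography}

\end{document}
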